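# Persistence in a 1-D System of Orienting Arrowheads: The Exponent 1/4 and its Singular Dependence on Wall Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of left- and right-pointing arrowheads coarsens through the annihilation of alternating diffusive ($A$) and static ($B$) domain walls. Simulations by Khandkar, Stinchcombe and Barma suggested that its persistence exponent $\theta$ equals $1/4$, and that $\theta$ changes once the $B$ walls can move. We prove both statements for their flip rates. With static $B$ walls, the persistent fraction lies between two constant multiples of $t^{-1/4}$. For biased initial states, the two orientations have exponents which are linear in the limiting magnetization and add up to $1/2$. If the ratio $r$ of the diffusion constants of $B$ and $A$ walls is small, the upper and lower persistence exponents both exceed $1/4$ by an amount of order $r^{1/4}$. Persistence is therefore nonuniversal, with a singular onset, although the wall density is of order $t^{-1/2}$ for every $r$.

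## I. Introduction

After a quench to zero temperature, a spin chain orders by the motion and annihilation of domain walls. The fraction $F(t)$ of spins which have not flipped by time $t$ typically decays as $t^{-\theta}$. This quantity depends on the whole history of the system, and few such exponents are known exactly [1]. The standard example is the value $3/8$ for the Glauber-Ising chain, obtained by Derrida, Hakim and Pasquier from the free-fermion structure of its walls [2].

In this paper we consider the arrowhead chain of Khandkar, Stinchcombe and Barma [3], which is closely related to the chiral Ising models of Ref. [4]. Its walls $><$ ($A$) diffuse and its walls $<>$ ($B$) are static. Simulations in Ref. [3] gave $\theta\simeq0.245$, and the value $1/4$ was surmised by comparison with global persistence. When the $B$ walls were given a relative diffusion constant $r$, the measured exponent appeared to rise smoothly towards $3/8$. We know of no derivation of either observation.

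Related exponents have been studied for an impurity diffusing among Potts walls [5], and for $A+B\to0$ with randomly ordered particles [6,7], where concentration fluctuations dominate. For independent walkers and static traps, the final state does not depend on the order in which the walkers move [8]. This property has been used in two-species annihilation [7] and in the golf model [9]. It does not determine the time dependence, and it is not available for mobile $B$ walls or for the annihilation rate of Ref. [3].

Our approach rests on the ratio of the product of the $A$ positions to the product of the $B$ positions, which is a martingale in the simplest case (Section III). Such ratios over interlacing sequences are familiar from Kerov's work on transition measures [10].

Let $F_\pm(t)$ be the probability that a given arrowhead points right ($+$) or left ($-$) throughout $[0,t]$, so that $F=F_++F_-$. We write $f\asymp g$ if $f/g$ stays between positive constants at large times. For static $B$ walls we prove in Section IV that

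$$F_+(t)\asymp t^{-p_\infty/2},\qquad F_-(t)\asymp t^{-(1-p_\infty)/2},\tag{1}$$

where $p_\infty$ is the limiting fraction of left-pointing arrowheads. For the random and periodic initial conditions of Ref. [3], this gives

$$F(t)\asymp t^{-1/4}.\tag{2}$$

In Section V we let the $B$ walls diffuse. Let $\underline\theta(r)$ and $\overline\theta(r)$ be the lower and upper limits of $-\ln F(t)/\ln t$, for the same initial conditions. We prove that there are constants $c,C,r_0>0$ such that

$$\tfrac14+c\,r^{1/4}\le\underline\theta(r)\le\overline\theta(r)\le\tfrac14+C\,r^{1/4},\qquad 0<r\le r_0 .\tag{3}$$

## II. Model

### A. Dynamics

At each $x\in\mathbb Z$ there is a spin $S_x=+$ (for $>$) or $S_x=-$ (for $<$). We set $\eta_x=1$ if $S_x=-$, and $\eta_x=0$ otherwise. There is an $A$ wall at position $x$ if $(S_{x-1},S_x)=(+,-)$, and a $B$ wall if $(S_{x-1},S_x)=(-,+)$.

Each site carries six independent Poisson clocks, which replace $S_x$ by the following values.

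| Type | Rate of each | Raising clock | Lowering clock |
|---|---|---|---|
| $A$ | $1$ | $\max(S_x,S_{x-1})$ | $\min(S_x,S_{x+1})$ |
| $B$ | $r$ | $\max(S_x,S_{x+1})$ | $\min(S_x,S_{x-1})$ |
| extra | $\kappa$ | $\max(S_x,\min(S_{x-1},S_{x+1}))$ | $\min(S_x,\max(S_{x-1},S_{x+1}))$ |

Thus $A$ and $B$ walls hop in each direction at rates $1$ and $r\le1$, and an isolated spin flips at rate $1+r+\kappa$. The rules of Ref. [3] correspond to $u=2$, $u'=2r$ and $\kappa=1-r$. For $\kappa=0$, the walls are independent walkers which annihilate when one hops onto another. Equations (1)–(3) hold for every $\kappa\in[0,1]$.

We use two kinds of initial condition:

a) Random: the spins are independent, with $P(S_x=-)=p\in(0,1)$.

b) Periodic: domains of equal length $d\ge2$ alternate, with a uniformly random shift. Here we set $p=1/2$.

The dynamics is invariant under $S_x\to-S_{-x}$. When $p=1/2$, which we call the symmetric case, so is the initial law, and the mean magnetization is zero at all times.

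Angular brackets denote expectations, and $\langle X;\mathcal E\rangle$ is the expectation restricted to the event $\mathcal E$. The positive constants $c,C$ may change from line to line.

### B. Three basic properties

*Monotonicity.* Every update preserves the sitewise order of configurations. Raising initial spins, adding rings of raising clocks or deleting rings of lowering clocks can therefore only raise the trajectory. Call an event *increasing* if these changes of the clocks preserve it, and *decreasing* if its complement is increasing. For a fixed initial state, the Harris inequality for Poisson processes [11] gives

$$P(\mathcal E\cap\mathcal E')\ge P(\mathcal E)P(\mathcal E')\tag{4}$$

if both events are increasing or both are decreasing.

*Wall paths.* From each position, the $A$ clocks define a random walk which an $A$ wall would follow if it were never annihilated. We call this an $A$ path, and define $B$ paths likewise. Paths of one type coalesce and never cross. Raising clocks move $A$ paths to the right and $B$ paths to the left. A *reflected* path has its jumps from $1$ to $0$ suppressed.

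No walls are ever created. Coalescing simple random walks started from all sites of $\mathbb Z$ have density at most $C/\sqrt t$ [12]. Hence, for every initial state,

$$P(\text{there is an }A\text{ wall at }x\text{ at time }t)\le C/\sqrt t .\tag{5}$$

*Averaging.* Suppose that the initial spins are independent; for periodic states we fix the shift. The clock rates may depend on the site, provided they are at most $2$. Let $g_x\in[-1,1]$ be determined by the spins and clocks at $x-1,x,x+1$ up to time $T$. If $I$ is an interval of $n$ sites, $|w_x|\le2/n$, $T\le n^{1/4}$ and $0<\epsilon\le1$, then

$$P\Big(\Big|\sum_{x\in I}w_x(g_x-\langle g_x\rangle)\Big|>\epsilon\Big)\le Cn\,e^{-c\epsilon^2\sqrt n}.\tag{6}$$

To see this, let $\tilde g_x$ be $g_x$ recomputed with all spins farther than $R=\lceil\sqrt n\rceil$ from $x$ frozen to $+$. The two differ only if clocks at $R-1$ consecutive sites ring in order before $T$. This has probability at most $2(12T)^{R-1}/(R-1)!\le Ce^{-\sqrt n}$. Within each residue class modulo $2R+1$, the $\tilde g_x$ are independent. Hoeffding's inequality in each class gives Eq. (6) for $\epsilon\ge n^{-1/4}$, and for smaller $\epsilon$ the bound is trivial.

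## III. Dynamics with Finitely Many Walls

### A. A product martingale

Freeze $S_0=+$ and let the sites $x\ge1$ evolve. Let $\tau$ be the first time at which an $A$ wall attempts to cross site $0$, that is, the lowering $A$ clock at $0$ rings while $S_1=-$. Events of the form $\{\tau>t\}$ are increasing.

If there are finitely many walls, their positions interlace as $1\le a_1<b_1<a_2<\cdots$. Define

$$H=\frac{\prod_k a_k}{\prod_k b_k},\qquad H_{\ell,L}=\prod_{\ell\le x<L}\Big(\frac{x}{x+1}\Big)^{\eta_x}.\tag{7}$$

We write $H(t)$ for the value at time $t$, and set it to zero from time $\tau$ onwards.

An arbitrary state can be truncated in two ways. The *plus truncation* sets $S_x=+$ for $x\ge L$. It can only increase $\tau$, and it has $H=H_{1,L}$. The *minus truncation* sets $S_x=-$ for $x\ge L$. It can only decrease $\tau$, and it has $H=LH_{1,L}$.

When a wall hops onto its neighbour, their two factors in $H$ cancel, so annihilation needs no separate treatment. For $\kappa=0$ and $0<\alpha\le1$, the generator $\mathcal L$ therefore acts as

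$$\frac{\mathcal LH^\alpha}{H^\alpha}=\sum_k\Big[\big(1+\tfrac1{a_k}\big)^\alpha+\big(1-\tfrac1{a_k}\big)^\alpha-2\Big]+r\sum_k\Big[\big(1+\tfrac1{b_k}\big)^{-\alpha}+\big(1-\tfrac1{b_k}\big)^{-\alpha}-2\Big].\tag{8}$$

For $\alpha=1$ the first sum vanishes and the second is nonnegative. Thus $H$ is a submartingale, and it is a martingale if $r=0$.

For general $\alpha$, the binomial series bounds the two brackets by $-\alpha(1-\alpha)/a_k^2$ and $\alpha(1+\alpha)/(b_k^2-1)$. Since $b_k^2-1\ge a_k^2$, each pair $(a_k,b_k)$ makes a nonpositive contribution if

$$\alpha=\frac{1-r}{1+r}.\tag{9}$$

From now on $\alpha$ has this value, with $r<1$. Then $H^\alpha$ is a supermartingale.

The case $r=\kappa=0$ already shows the origin of the exponent. After the plus truncation, $H\le1$, and $H$ ends at $0$ or at $1$. Hence $P(\tau=\infty)=H_{1,L}$. A ring of $M$ sites, cut at a $+$ spin, is this system with $L=M$. For random initial spins with $p=1/2$, the mean fraction of spins on the ring which never flip is thus exactly

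$$2\prod_{x=1}^{M}\Big(1-\frac1{2x}\Big)=\frac{2}{4^M}\binom{2M}{M}\sim\frac{2}{\sqrt{\pi M}}.\tag{10}$$

This formula can also be obtained by moving the walkers one at a time [8]. Finite-size scaling with $M\sim\sqrt t$, as in Ref. [2], suggests $\theta=1/4$. We now replace that assumption by inequalities.

### B. Bounds at finite time

Start from the plus truncation, and let $t\ge L^2$. Let $\mathcal E$ be the event that, at time $t$, the reflected $A$ path from $1$ is at least $\sqrt t$ and the $B$ path from $L$ is at most $2\sqrt t$. This event is increasing, and $P(\mathcal E)\ge c$.

By interlacing, $H$ is at least the position of the first wall divided by that of the last, and $H=1$ if no walls remain. So $H(t)\ge1/2$ on $\mathcal E\cap\{\tau>t\}$. Equation (4) gives, for any $\kappa$,

$$P(\tau>t)\le C\,\langle H(t)^\alpha\rangle .\tag{11}$$

For a lower bound, start from the minus truncation. The last wall is now always an $A$ wall; call its position $a_*$. Put

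$$W=H\,\frac{\phi(a_*)}{a_*},\qquad \phi(a)=\begin{cases}\sin(\pi a/2L),&a\le2L,\\0,&a>2L,\end{cases}\tag{12}$$

with $W=0$ from time $\tau$ onwards. Interlacing gives $0\le W\le1$, and $a_*\le L$ initially gives $W(0)\ge H_{1,L}$.

We have $\phi(a+1)+\phi(a-1)-2\phi(a)\ge-3\phi(a)/L^2$. Also, $\phi(a)/a$ is nonincreasing, so this factor cannot decrease when the last wall is annihilated and $a_*$ jumps to the left. Together with Eq. (8) at exponent $1$, these facts give $\mathcal LW\ge-3W/L^2$ for $\kappa=0$.

Consequently, for $\kappa=0$ and every initial state,

$$P(\tau>t)\ge e^{-3t/L^2}H_{1,L}\quad\text{for all }t,\qquad P(\tau>t)\le CH_{1,L}^{\alpha}\quad\text{for }t\ge L^2.\tag{13}$$

## IV. Coarsening and Persistence

### A. Domain wall density

Let $\rho(t)$ be the density of $A$ walls, which equals that of $B$ walls. Equation (5) gives $\rho(t)\le C/\sqrt t$.

Hops do not change the mean fraction $p(t)$ of $-$ spins. Each extra flip removes a $B$ wall, so the mean number of extra flips per site after time $T$ is at most $\rho(T)$. Thus $p(t)$ has a limit $p_\infty$, and

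$$|p(T)-p_\infty|\le\rho(T)\le C/\sqrt T.\tag{14}$$

We have $p_\infty=p$ if $\kappa=0$, and $p_\infty=1/2$ in the symmetric case.

For a matching lower bound on $\rho$ in the symmetric case, put $X=\sum_x\Lambda^{-2}(\Lambda-|x|)_+\eta_x$ with $\Lambda=\lceil K\sqrt t\rceil$. Fix $T$ with $\rho(T)\le1/12$. There are three contributions to $\langle|X(t)-1/2|\rangle$:

- By Eq. (6), $\langle|X(T)-1/2|\rangle\to0$ as $t\to\infty$.
- Extra flips after $T$ contribute at most $1/12$.
- At time $s$, hops give $X$ a mean absolute drift and a mean variance rate of at most $C\rho(s)/\Lambda$. They contribute at most $CK^{-1/2}$.

For large $K$ and $t$, the total is at most $1/4$. If $[-\Lambda,\Lambda]$ contains no wall, then $X$ is $0$ or $1$. So this interval contains a wall with probability at least $1/2$, and

$$\rho(t)\asymp t^{-1/2}\qquad(0\le r\le1).\tag{15}$$

### B. Persistence

Let $r=0$. Clearly $F_+(t)\le P(\tau>t)$. If $S_{-1}=S_0=+$ initially, then $S_{-1}$ cannot flip before $S_0$, so $S_0$ first flips at time $\tau$. To obtain Eq. (1), it therefore suffices to prove

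$$P(\tau>t)\asymp L^{-p_\infty},\qquad L=\lfloor\sqrt t\rfloor,\tag{16}$$

for random states and for each shift of a periodic state.

The initial average obeys $\langle H_{1,L}\rangle\asymp L^{-p}$; for random spins it equals $\prod_{x<L}[1-p/(x+1)]$. For $\kappa=0$, Eq. (13) then proves Eq. (16). The rest of this section deals with the extra flips.

Take either truncation, and let $Z(t)$ be the total change of $\ln H$ caused by extra flips up to time $t$. Introduce a second process, with law $Q$, as follows. An $A$ wall at $a$ hops to $a\pm1$ at rate $(a\pm1)/a$, the extra clocks are unchanged, and the initial law is reweighted by $H_{1,L}$. Under $Q$ the initial spins are still independent, and $\tau=\infty$.

The total hopping rate of each wall is still $2$. The likelihood ratio of a history is therefore the product of the factors $(a\pm1)/a$ over its hops, times the initial weight. For any nonnegative functional $\Psi$ of the history up to $t$, this gives

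$$\langle H(t)e^{-Z(t)}\Psi\rangle=\langle H(0)\rangle\,\langle\Psi\rangle_Q.\tag{17}$$

We claim that, for both truncations,

$$\langle e^{\pm Z(t)}\rangle_Q\le CL^{\pm(p-p_\infty)}.\tag{18}$$

To prove this, we charge each extra flip to the static wall which it removes. Set $\zeta_b(s)=\pm1$ if a $B$ wall at $b$ has been removed by time $s$ through an extra flip to $\pm$, and $\zeta_b(s)=0$ otherwise. Each position is charged at most once, so

$$Z(t)=\sum_{b\le L}\frac{\zeta_b(t)}{b}+O(1).$$

Let $Y_j$ be the part of this sum with $2^j\le b<2^{j+1}$, so that $|Y_j|\le1$. Put $T_j=j^4$, and consider $j_0\le j\le\log_2L-2$, where $j_0$ is a large constant. If $\xi_b(s)$ indicates the presence of a $B$ wall at $b$, then

$$|\zeta_b(t)-\zeta_b(T_j)|\le\xi_b(T_j).$$

In the original infinite chain, the means of $\zeta_b(T_j)$ and $\xi_b(T_j)$ are $p-p(T_j)$ and $\rho(T_j)$. For a periodic state with fixed shift, these are the averages over a period.

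Within distance $\lceil2^{j/2}\rceil$ of $b$, the rates and one-site initial probabilities under $Q$ differ from the original ones by $O(2^{-j})$. Coupling the two processes in this window, and using the local approximation behind Eq. (6), shows that the means differ by $O(j^42^{-j/2})$.

Now apply Eq. (6) under $Q$ to $\zeta_b(T_j)$ and to $\xi_b(T_j)$, with $\epsilon=j^{-2}$. Using Eq. (14), we find

$$Q\Big(\big|Y_j-(p-p_\infty)\ln2\big|>Cj^{-2}\Big)\le C2^j\exp\big(-c\,2^{j/2}/j^4\big).\tag{19}$$

Let $J$ be the largest $j$ for which this deviation occurs, with $J=j_0$ if there is none. Since $\sum j^{-2}$ converges,

$$|Z(t)-(p-p_\infty)\ln L|\le C+2J.$$

By Eq. (19), $\langle e^{2J}\rangle_Q\le C$ uniformly in $L$. This proves Eq. (18).

For the upper bound in Eq. (16), use the plus truncation. Equations (11), (17) and (18), with $\alpha=1$, give

$$P(\tau>t)\le C\langle H_{1,L}\rangle\langle e^{Z(t)}\rangle_Q\le CL^{-p_\infty}.$$

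For the lower bound, use the minus truncation. An extra flip leaves $He^{-Z}$ unchanged and cannot decrease $\phi(a_*)/a_*$. Hence $W(s)e^{-Z(s)+3s/L^2}$ is a submartingale, and $\langle W(t)e^{-Z(t)}\rangle\ge c\langle H_{1,L}\rangle$.

We also have $W\le1$ and $W\le\pi H/2L$. The Cauchy-Schwarz inequality and Eq. (17) yield

$$c\langle H_{1,L}\rangle^2\le\langle W(t)\rangle\,\langle W(t)e^{-2Z(t)}\rangle\le\frac\pi2\,P(\tau>t)\,\langle H_{1,L}\rangle\,\langle e^{-Z(t)}\rangle_Q.$$

By Eq. (18), $P(\tau>t)\ge cL^{-p_\infty}$. This establishes Eq. (16), and hence the formula for $F_+$. The formula for $F_-$ follows from the symmetry $S_x\to-S_{-x}$. Equations (1) and (2) are proved.

## V. Slowly Diffusing $B$ Walls

We now take a symmetric initial condition and a sufficiently small $r>0$. Constants in this section do not depend on $r$ unless a subscript says so.

The power in Eq. (3) has a simple heuristic origin. A $B$ wall at distance $\ell$ needs a time $\ell^2/r$ to reach the origin. During this time it must escape the $A$ walls arriving from distances up to $\ell/\sqrt r$. By Eq. (13), this has probability about $(\sqrt r)^{1/2}=r^{1/4}$. There is one such opportunity each time $\ell$ doubles. We prove the corresponding bounds below.

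### A. Reduction to independent walkers

The extra flips can be absorbed by moving each $B$ wall one site. At a time $T$, start a chain $S'$ with $\kappa=0$ from $S'_x=\max(S_x,S_{x+1})$. Give it the $A$ clocks of $S$, and let it use at site $x-1$ the $B$ clocks which $S$ uses at site $x$. Then

$$S'_x\ge\max(S_x,S_{x+1})\quad\text{for all }x\tag{20}$$

at all later times. It suffices to check the moves which raise $S$ or lower $S'$:

- If an $A$ clock raises $S_x$, then $S_{x-1}=+$. So $S'_{x-1}=+$, and $S'_x$ is also set to $+$.
- If a $B$ clock raises $S_x$, then $S_{x+1}=+$. So $S'_x=+$, and $S'_{x-1}$ is set to $+$.
- If an extra clock raises $S_x$, then $S_{x\pm1}=+$. So $S'_{x-1}=S'_x=+$ already.
- If an $A$ clock lowers $S'_x$, then $S'_{x+1}=-$. So $S_{x+1}=-$, and $S_x$ is set to $-$.
- If a $B$ clock lowers $S'_{x-1}$, then $S'_{x-2}=-$. So $S_{x-1}=-$, and $S_x$ is set to $-$.

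By symmetry, a chain $S''$ with $\kappa=0$, started from $\min(S_x,S_{x-1})$, can be kept below $S$. At time $T$, the mean fractions of $-$ spins in $S'$ and $S''$ are $1/2\mp\rho(T)$. We fix $T$ so that $\rho(T)\le r/4$.

Call a half-line state *balanced beyond $n$* if

$$\Big|\sum_{y=1}^x\big(\eta_y-\tfrac12\big)\Big|\le rx\qquad\text{for all }x\ge n.$$

By Eq. (6), both halves of $S'(T)$ and $S''(T)$ have this property, except with probability at most $C_re^{-c_r\sqrt n}$. For a balanced state, summation by parts gives

$$\Big|\ln H_{\ell,L}+\tfrac12\ln(L/\ell)\Big|\le r\,[\,2+\ln(L/\ell)\,],\qquad n<\ell\le L.\tag{21}$$

In particular, $H_{\ell,L}$ is within a factor $2$ of $(\ell/L)^{1/2}$ whenever $L/\ell\le r^{-3}$.

Until Section V D we set $\kappa=0$ and fix a state balanced beyond $n$. A $+$ spin at the origin can be flipped by an $A$ wall from the right or by a $B$ wall from the left. Until this happens, the two sides evolve independently.

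Apply $S_x\to-S_{-x}$ to the left side. It becomes a half-line $x\ge1$ with $S_0=-$ frozen, and with walls $b_0<a_1<b_1<\cdots$. Let $\sigma$ be the first time at which $b_0$ attempts to jump from $1$ to $0$. The persistence probability is then the product $P(\tau>t)P(\sigma>t)$.

For the first factor, Eqs. (13) and (21) with $L=\lfloor\sqrt t\rfloor$ give

$$c_n\,t^{-1/4-r/2}\le P(\tau>t)\le C\,(t/n^2)^{-1/4+r}.\tag{22}$$

It remains to estimate the second factor.

### B. Crossings by $B$ walls are rare

Consider the half-line with $S_0=-$ frozen, and put $b_0=\infty$ if there are no walls. For any initial state and any integers $1\le\ell\le L$ with $rL^2\le\ell^2$, we claim that

$$P\big(b_0(s)\le\ell\text{ for some }s\in[L^2,4L^2]\big)\le CH_{\ell,L}^\alpha.\tag{23}$$

The event says that one of the first $\ell$ spins is $+$ at some such time. It is increasing, and we may assume that the spins at $x\ge L$ are initially $+$. Define

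$$U=\prod_{x\ge1}\Big(\frac{x+\ell}{x+\ell+1}\Big)^{\eta_x}=\frac{\ell+1}{b_0+\ell}\prod_{k\ge1}\frac{a_k+\ell}{b_k+\ell}.$$

A telescoping product gives $U(0)\le2H_{\ell,L}$.

As in Eq. (8), each pair $(a_k,b_k)$ makes a nonpositive contribution to $\mathcal LU^\alpha/U^\alpha$. The unpaired wall $b_0$ contributes at most $2r/\ell^2$, and suppressing its jump to $0$ only reduces this. Thus $e^{-2rs/\ell^2}U(s)^\alpha$ is a supermartingale.

Let $\mathcal E$ be the event that the reflected $A$ path from $1$ stays at or above $L$ during $[L^2,4L^2]$, and that the reflected $B$ path from $L$ stays at or below $2L$ during $[0,4L^2]$. It is increasing, and $P(\mathcal E)\ge c$.

On $\mathcal E$, if $b_0(s)\le\ell$ at a time $s\in[L^2,4L^2]$, interlacing gives

$$U(s)\ge\frac12\cdot\frac{L+\ell}{2L+\ell}\ge\frac14 .$$

By the maximal inequality for nonnegative supermartingales, the two events occur together with probability at most $4e^8U(0)^\alpha$. Equation (4) now gives Eq. (23).

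Take $L=2^j$ and $\ell=\lceil\sqrt rL\rceil$, with $j\ge j_1(n,r)$ so large that $\ell>n$. By Eqs. (21) and (23), the probability that $S_1=+$ at some time in $[4^j,4^{j+1}]$ is at most $Cr^{\alpha/4}$. Since $1-\alpha\le2r$, this is at most $Cr^{1/4}$.

The complementary events are decreasing, so by Eq. (4) their joint probability is at least the product of their probabilities. Independently, the raising $B$ clock at site $0$ is silent until time $4^{j_1}$ with positive probability. Therefore

$$P(\sigma>t)\ge c_{n,r}\,t^{-Cr^{1/4}}.\tag{24}$$

### C. Crossings occur on every scale

For $m>n$, let *system $m$* start from the given spins on $[m,m/r^3]$, with $-$ spins at all other sites. By monotonicity, its crossing time is no earlier than that of the full system. We first show that, in system $m$,

$$P(\sigma\le4m^2/r^5)\ge c\,r^{1/4}\ln(1/r).\tag{25}$$

We shall define an absolute constant $c_1\le1/8$. If the left side of Eq. (25) is at least $c_1$, there is nothing to prove, so assume that it is smaller. Let $\ell$ be a power of $2$ in $[m/r,m/r^2]$, and put $L=\lceil\ell/\sqrt r\rceil$.

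*The state at time $\ell^2$.* For $2\ell\le\Lambda\le L$, define

$$X_\Lambda=\sum_{x\ge0}\Big(\frac1{x+\ell}-\frac1\Lambda\Big)_+\eta_x .$$

Every configuration satisfies $|X_\Lambda+\ln H_{\ell,\Lambda}|\le C$.

Up to time $\sigma$, the system agrees with an unfrozen chain on $\mathbb Z$. The absolute drift and the variance rate of $X_\Lambda$ are both at most $C\sum(x+\ell)^{-2}$, where the sum runs over the wall positions. Each $B$ wall except the first has an $A$ wall on its left. By Eq. (5), the mean of this sum at time $s$ is thus at most $\ell^{-2}+C/(\ell\sqrt s)$.

Integrating up to time $\ell^2$ gives

$$\big\langle\,|X_\Lambda(\min(\ell^2,\sigma))-X_\Lambda(0)|\,\big\rangle\le C.$$

By Eq. (21) and Markov's inequality, there is an absolute constant $C_1\ge2$ such that, for each $\Lambda$,

$$H_{\ell,\Lambda}\ge C_1^{-1}(\ell/\Lambda)^{1/2}\tag{26}$$

holds at time $\min(\ell^2,\sigma)$ with probability at least $7/8$.

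Fix an integer $K>C_1^2$. Let $\mathcal D$ be the event that the frozen system satisfies Eq. (26) at time $\ell^2$ for both $\Lambda=K\ell$ and $\Lambda=L$. It is increasing, and $P(\mathcal D)\ge3/4-1/8>1/2$. On $\mathcal D$ we have $b_0<K\ell$, since otherwise $H_{\ell,K\ell}=1/K$.

Let $\mathcal E'$ be the increasing event that the reflected $A$ path from $1$ is at least $3K\ell$ at time $\ell^2$. Choose $c_1$ so that $P(\mathcal E')\ge8c_1$ for all $\ell$. By Eq. (4), $P(\mathcal D\cap\mathcal E')\ge4c_1$.

Finally, apply Eq. (23) with the pair $(\lceil\epsilon\ell\rceil,\ell)$ in place of $(\ell,L)$. For $r\le\epsilon^2$, it gives $P(b_0(\ell^2)\le\epsilon\ell)\le C\epsilon^{1/4}$. Fix $\epsilon$ so that this is at most $c_1$.

With probability at least $2c_1$, we therefore have $\sigma>\ell^2$ and, at time $\ell^2$,

$$\epsilon\ell<b_0<K\ell,\qquad S_x=+\ \text{ for }b_0\le x<3K\ell,\qquad H_{\ell,L}\ge c\,r^{1/4}.\tag{27}$$

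*The crossing.* Starting from a state satisfying Eq. (27), take $y=2K\ell$ as a new origin. All $-$ spins to its right are at sites $z\ge3K\ell$, where $1/(z-y)\le1/z+3y/z^2$. Also $y\le L$. Hence the product $H_{1,L}$, measured from $y$, is at least $cH_{\ell,L}$.

By Eq. (13), the half-line to the right of $y$ sends no $A$ wall across $y$ for a further time $3\ell^2/r\le3L^2$ with probability at least $cr^{1/4}$.

Now consider the $B$ path from $b_0$. With probability at least $c$, it first reaches $0$ after a further time between $\ell^2/r$ and $3\ell^2/r$, without having reached $y$. This follows from the invariance principle, because $\epsilon$ and $K$ are fixed and $\ell\ge1/r$ is large.

These two events involve disjoint sets of clocks. When both occur, the wall $b_0$ survives until it crosses the origin. Thus

$$P(\ell^2/r<\sigma\le4\ell^2/r)\ge c\,r^{1/4}.$$

The time windows for different powers of $2$ are disjoint, and there are at least $\lfloor\log_2(1/r)\rfloor$ of them. Summing proves Eq. (25).

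*Combining the scales.* For $j\ge0$, put

$$m_j=(n+1)r^{-5j},\qquad R_j=m_j/r^4,\qquad t_j=4m_j^2/r^5,$$

and run all the systems $m_j$ with the same clocks. For $j\ge1$, let $\mathcal C_j$ be the event that system $m_j$ crosses by time $t_j$ and that, until this crossing:

- its walls stay at positions at most $R_j$;
- up to time $t_{j-1}$, its walls stay at positions greater than $R_{j-1}+1$.

The leftmost wall of this system is of type $B$, and the rightmost is of type $A$. They are confined by the $B$ path and the $A$ path from the two ends of the initial interval. By Kolmogorov's inequality, the two conditions fail with total probability at most

$$C\,t_j/R_j^2+C\,r\,t_{j-1}/m_j^2\le Cr^3.$$

Equation (25) then gives $P(\mathcal C_j)\ge cr^{1/4}\ln(1/r)$.

A clock has no effect unless its site is adjacent to a wall. So $\mathcal C_j$ is determined by the clocks in the space-time region

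$$\big([0,R_j]\times[0,t_j]\big)\setminus\big([0,R_{j-1}]\times[0,t_{j-1}]\big).$$

These regions are disjoint, so the events $\mathcal C_j$ are independent. Each implies $\sigma\le t_j$ in the full system. The number of indices $j\ge1$ with $t_j\le t$ is at least $\ln(t/n^2)/[10\ln(1/r)]-C$. Therefore

$$P(\sigma>t)\le C\,(t/n^2)^{-cr^{1/4}}.\tag{28}$$

### D. The persistence exponent

We return to the chain with general $\kappa$, for which $F=2F_+$ by symmetry.

If $S_0=+$ throughout $[0,t]$, then $S'_0=+$ throughout $[T,t]$. Choose $n=\lceil(\ln t)^4\rceil$. The probability that $S'(T)$ is not balanced beyond $n$ is then smaller than any power of $t$. Equations (22) and (28) give

$$\underline\theta(r)\ge\tfrac14-r+c\,r^{1/4}.$$

Conversely, with positive probability $S_{-1}=S_0=+$ throughout $[0,T]$, in which case $S''_0(T)=+$. For a large fixed $n$, the probability stays positive if we also require both halves of $S''(T)$ to be balanced beyond $n$. Since $S\ge S''$, Eqs. (22) and (24) give

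$$\overline\theta(r)\le\tfrac14+\tfrac r2+C\,r^{1/4}.$$

For small $r$, the terms linear in $r$ are absorbed in those of order $r^{1/4}$. This proves Eq. (3).

## VI. Conclusion

We have shown that the persistence exponent of the arrowhead chain with static $B$ walls is exactly $1/4$, and that the decay has no logarithmic corrections. The value arises as the product of two factors of $1/2$. One is the fraction of opposite spins, which fixes the decay of the product $H_{1,L}$ with $L$. The other comes from the diffusive relation between $L$ and $t$. For biased states only the first factor changes, which gives the sum rule in Eq. (1). The enhanced annihilation rate of Ref. [3] affects these exponents only by shifting the magnetization from its initial to its limiting value.

Equation (3) establishes the loss of universality seen in the simulations. The intervals which it gives for two ratios $r$ and $r'$ are disjoint when $r'/r$ is small enough. The persistence exponents therefore take infinitely many values, while the density exponent stays at $1/2$. They tend to $1/4$ as $r\to0$, but with infinite slope, so the dependence on $r$ is not smooth at the arrowhead point.

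Some questions remain open. We have not proved that $\underline\theta(r)=\overline\theta(r)$ for $0<r<1$, or that these exponents increase throughout that range. The amplitudes in Eqs. (2) and (3) are not determined, and global persistence has not been treated here.
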